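# Topological classification of circular orbits for charged particles in rotating black hole spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circular orbits are a basic probe of the strong-field region of a black hole. For charged particles, their topological classification is known in static, spherically symmetric spacetimes, and an extension to rotating black holes has been conjectured. We establish this extension for stationary, axisymmetric black holes with flat, anti-de Sitter (AdS) and de Sitter (dS) asymptotics. We assume no field equations, circularity or equatorial symmetry, and we allow magnetic fields and extremal horizons. Away from explicit thresholds, the topological number is $W=n_{\rm in}+n_{\rm out}-1$, where each integer is computed from the data on one radial boundary. For massive particles and non-extremal horizons, the static values persist. For massless particles they can fail, and a class with $W=+1$ occurs already for non-extremal Kerr–Newman (KN) black holes. As an application, we count the KN circular orbits with given charge and angular momentum. There are at most three, and every off-equatorial one is unstable.

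## I. INTRODUCTION

Circular orbits govern accretion disks, black hole shadows and ringdown signals. Topological methods can establish their existence from boundary conditions alone, so the conclusions apply to whole classes of black holes.

In 2017, Cunha, Berti and Herdeiro used the Brouwer degree to study light rings of ultracompact objects [1]. Cunha and Herdeiro then proved that a non-extremal, asymptotically flat rotating black hole has a light ring for each sense of rotation [2]. Later work treated static AdS and dS black holes [3] and spacetimes with several horizons [4]. For extremal Kerr–Newman–Taub–NUT black holes, Wu and Wei showed that the topological number depends on the radial component of the vector field at the zero of its angular component [5].

For timelike circular orbits (TCOs), Wei and Liu found $W=0$ for neutral particles of fixed angular momentum [6]. Ye and Wei showed that a large like charge gives $W=-1$ in spherical symmetry [7]. Song et al. classified massive and massless charged particles in static, spherically symmetric black holes with flat, AdS and dS asymptotics [8]. They obtained only the values $0$ and $-1$, with $W=-1$ between neighboring horizons. Spinning particles have since been treated in spherical symmetry as well [9].

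Rotation changes the charged problem in two ways. The magnetic field makes the mechanical angular momentum depend on position, so that it can vanish, and orbits can leave the equatorial plane. Song et al. conjectured that $W$ is still determined by horizon and asymptotic data, and they noted that $W$ alone does not give the number of orbits [8].

We therefore ask whether the conjecture holds, whether the static values survive, and whether $W$ can be used to obtain an exact count. Our answers are as follows.

1. The conjecture holds in the form of Eq. (2.10), with the boundary integers listed in Table II.
2. The static values survive for massive particles and non-extremal horizons. For massless particles, a horizon contributes an additional integer that is absent in Ref. [8]. An extremal horizon can contribute for both kinds of particle.
3. For non-extremal KN black holes, $W$ and an analysis of the equator determine all circular orbits (Table I). We also prove that off-equatorial orbits are unstable, as Kovář, Stuchlík and Karas found numerically [10].

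Section II sets up the topological approach. Section III treats horizons, and Sec. IV treats the three asymptotic behaviors with examples. Section V collects the results, and Appendix A covers the second branch of the potential.

## II. TOPOLOGICAL APPROACH FOR CIRCULAR ORBITS

Consider a region $\mathbb R\times(r_{\rm in},r_{\rm out})\times S^2$ with commuting Killing vectors $\partial_t$ and $\partial_\varphi$. Off the axis, we assume that $\partial_\varphi$ is spacelike and that the two vectors span a timelike plane. With $\xi^i=(r,\theta)$, the metric and the invariant electromagnetic potential are

$$ds^2=-N^2e_t^2+\rho^2(e_\varphi-\omega e_t)^2+\gamma_{ij}d\xi^id\xi^j,\qquad A=A_te_t+A_\varphi e_\varphi+A_id\xi^i, \tag{2.1}$$

where $e_t=dt+\alpha_id\xi^i$, $e_\varphi=d\varphi+\beta_id\xi^i$ and $\rho=R\sin\theta$. The functions $N>0$, $R>0$, $\omega$, $A_t$ and $A_\varphi$ are smooth for $0\le\theta\le\pi$. Since $\alpha_i$ and $\beta_i$ are arbitrary, the spacetime need not be circular. The function $A_\varphi$ is constant on each half of the axis. We choose $A_\varphi=-P\cos\theta$ there, with $P$ the magnetic charge.

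The particle has Lagrangian $\frac12g_{\alpha\beta}u^\alpha u^\beta+qA_\alpha u^\alpha$ with $u^\alpha u_\alpha=-\mu^2$, where $\mu=1$ for massive and $\mu=0$ for massless particles. The energy $E=-p_t$ and angular momentum $L=p_\varphi$ are conserved. Define

$$J=L-qA_\varphi,\qquad U=\omega J-qA_t,\qquad S=\sqrt{\mu^2+J^2/\rho^2}. \tag{2.2}$$

Here $J$ is the mechanical angular momentum. At fixed $E$ and $L$, the motion in $\xi^i$ has Hamiltonian $\frac12(\gamma^{ij}\pi_i\pi_j+\mathcal V)=0$, where $\pi_i=p_i+E\alpha_i-L\beta_i-qA_i$ and

$$\mathcal V=-\frac{(E-V_+)(E-V_-)}{N^2},\qquad V_\pm=U\pm NS. \tag{2.3}$$

Future-directed motion has $E>U$, and hence $E\ge V\equiv V_+$. A circular orbit is a trajectory with constant $r$ and $\theta$. It requires $\mathcal V=d\mathcal V=0$ and nonzero momentum, $S>0$. Equivalently,

$$\phi\equiv(\phi_r,\phi_\theta)=(\partial_rV,\partial_\theta V)=0,\qquad E=V. \tag{2.4}$$

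The positive factors used in Refs. [3, 8] to normalize $\phi$ do not affect winding numbers, so we omit them. We will often use

$$dV=dU+NS\left[d\ln N+\eta\,d\ln\frac{|J|}{\rho}\right],\qquad \eta=\frac{J^2}{\mu^2\rho^2+J^2}. \tag{2.5}$$

We fix $L$ and $q$ and make two assumptions.

- **(A1)** $|L|\ne|qP|$, so that $J\neq0$ on the axis.
- **(A2)** If $\mu=0$, then at every point with $J=0$ one has $dA_t+\varpi\,dA_\varphi\ne0$ for all $\varpi$ such that $\partial_t+\varpi\partial_\varphi$ is causal.

Assumption (A2) says that the Lorentz force on circular motion does not vanish at these points. In the setting of Ref. [8], both assumptions reduce to $L\neq0$.

**Stability.** Linearizing about a circular orbit gives

$$\gamma\,\delta\ddot\xi+B\,\delta\dot\xi+\frac SN(\operatorname{Hess}V)\,\delta\xi=0, \tag{2.6}$$

where $B$ is antisymmetric and vanishes if $\alpha_i=\beta_i=A_i=0$. There are three basic cases.

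- A non-degenerate saddle has winding number $w=-1$. The determinant of $\lambda^2\gamma+\lambda B+(S/N)\operatorname{Hess}V$ is negative at $\lambda=0$ and positive for large $\lambda$. There is therefore a growing mode for any $B$. This is the classical Thomson–Tait argument [11].
- A strict local minimum has $w=+1$. It is orbitally stable, because $V\le E$ confines trajectories with nearby $E$ and $L$.
- A non-degenerate maximum also has $w=+1$, but for $B=0$ it is unstable in both directions.

**Points with $J=0$.** For $\mu=0$, the potential $V=U+|NJ/\rho|$ has a corner where $J=0$. Such points carry zero momentum and are not orbits. There we assign to $\phi$ the whole segment of values

$$dU+\sigma\,d(NJ/\rho)=-q\left[dA_t+(\omega+\sigma N/\rho)\,dA_\varphi\right],\qquad -1\le\sigma\le1. \tag{2.7}$$

By (A2), this segment avoids zero. Every sign condition on $\phi$ below is meant for all these values, and $\sigma=\operatorname{sgn}J$ when $J\neq0$.

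To compute winding numbers, use the continuous field $\phi_\epsilon=dU+\sigma_\epsilon\,d(NJ/\rho)$, with $\sigma_\epsilon=J/\epsilon$ for $|J|\le\epsilon$ and $\sigma_\epsilon=\operatorname{sgn}J$ otherwise. If $\xi_\epsilon\to\xi$ as $\epsilon\to0$, every limit of $\phi_\epsilon(\xi_\epsilon)$ is a value of $\phi(\xi)$. On a compact set and for small $\epsilon$, the field $\phi_\epsilon$ therefore inherits the strict sign conditions used below. Its zeros are exactly the null circular orbits, and it equals $\phi$ near them.

**The topological number.** Take the rectangle $D=[r_1,r_2]\times[\delta,\pi-\delta]$. We first choose $r_1$ and $r_2$ close to the radial boundaries, and then take $\delta$ small. By (A1) and Eq. (2.5), $\phi_\theta=NS[-\eta\cot\theta+O(1)]$ with $\eta\to1$ at the axis. Thus, for $r_1\le r\le r_2$,

$$\phi_\theta<0\quad(\theta\le\delta),\qquad \phi_\theta>0\quad(\theta\ge\pi-\delta). \tag{2.8}$$

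We will show in each case that $\phi$ has no zeros near the radial boundaries, so $D$ contains all circular orbits. With $\Omega=\arg(\phi_r+i\phi_\theta)$, define $W=\frac1{2\pi}\oint_{\partial D}d\Omega$. If $W\neq0$, an orbit exists. If the orbits are isolated, $W$ is the sum of their winding numbers. If they are non-degenerate and $W<0$, at least $|W|$ of them are unstable saddles.

Near either radial boundary, let $x$ be a radial coordinate that vanishes there and increases into the region. Write $\phi_x=\partial_xV$. On a line of small constant $x$, follow $\chi=\arg(\phi_x+i\phi_\theta)$ continuously. By Eq. (2.8), there is an integer $n$ such that

$$\chi(\delta)\in(-\pi,0),\qquad \chi(\pi-\delta)\in(0,\pi)-2\pi n. \tag{2.9}$$

We call $n$ the *boundary index*. It is the net number of clockwise crossings of the negative $\phi_x$ axis.

On the inner side of $D$ we may take $\Omega=\chi$, which ends in $(0,\pi)-2\pi n_{\rm in}$. On the outer side, $x$ decreases with $r$, so we may take $\Omega=-\pi-\chi$. This starts in $(-\pi,0)$ and ends in $(0,\pi)+2\pi(n_{\rm out}-1)$. On each of the other two sides, $\phi$ stays in one half-plane. Comparing the two routes from $(r_1,\delta)$ to $(r_1,\pi-\delta)$ gives

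$$\boxed{W=n_{\rm in}+n_{\rm out}-1.} \tag{2.10}$$

This is a planar form of Morse's index formula [12]. The physical problem is to compute the indices, for which we use two rules. The first extends the criterion of Ref. [5].

**Rule 1.** Suppose that there are $m\ge0$ disjoint closed intervals in $(0,\pi)$, with $\phi_\theta<0$ at the left end and $\phi_\theta>0$ at the right end of each. Suppose that wherever $\phi_\theta=0$, one has $\phi_x<0$ inside these intervals and $\phi_x>0$ outside them. Then $\phi\ne0$ on the line, and $n=m$.

Indeed, in each interval the vector passes from the lower to the upper half-plane while avoiding the positive $\phi_x$ axis. This gives one net clockwise crossing, and no crossing occurs elsewhere.

**Rule 2.** Suppose that for small $x$ one has $\phi_x>0$ in fixed neighborhoods of the poles, and that $\phi_x\to\psi(\theta)$ uniformly elsewhere. Let $\psi$ be continuous and positive near the poles. Let its zeros be simple, with $\phi_\theta/x\to\psi'$ uniformly near them. Then $n$ is the number of maximal intervals on which $\psi<0$.

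To see this, apply Rule 1 to the closures of these intervals. Near their ends $\phi_\theta\neq0$, and elsewhere $\phi_x$ has the sign of $\psi$.

## III. BETWEEN TWO NEIGHBORING HORIZONS

At a horizon $r=r_h$, set $x=|r-r_h|$. We assume that

$$N=x^{k/2}\nu, \tag{3.1}$$

where $\nu>0$, $R>0$, $\omega$, $A_t$ and $A_\varphi$ are smooth up to $x=0$. Here $k=1$ for a non-extremal horizon and $k=2$ for an extremal one. As usual for an equilibrium horizon, we take $\omega=\omega_H$ and $A_t+\omega_HA_\varphi=-\Phi_H$ to be constant at $x=0$.

It follows that $U\to V_H\equiv\omega_HL+q\Phi_H$ and $\partial_\theta U=O(x)$. Wherever $\mu^2\rho^2+J^2$ is bounded away from zero, Eq. (2.5) gives, uniformly,

$$\phi_x=\partial_xU+NS\left[\frac{k}{2x}+O(1)\right]. \tag{3.2}$$

By (A1), this includes neighborhoods of the poles. We first take $k=1$.

### A. Massless charged particles

Away from the zeros of $J$ on the horizon, the positive term of order $x^{-1/2}$ dominates Eq. (3.2), so $\phi_x>0$. Near such a zero $\theta_j$, differentiating $V=U+\sqrt x\,\nu|J|/\rho$ gives

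$$\phi_x=\partial_xU+\frac{\nu|J|}{2\rho\sqrt x}+O(\sqrt x),\qquad \phi_\theta=\sqrt x\left[\frac{\sigma\nu\,\partial_\theta J}{\rho}+O(|J|)+O(\sqrt x)\right]. \tag{3.3}$$

Define

$$f_j=-\partial_xU(0,\theta_j)=q\,(\partial_xA_t+\omega_H\partial_xA_\varphi)\big|_{(0,\theta_j)}. \tag{3.4}$$

This has the sign of the electric force directed away from the horizon, so we call the zero *repulsive* if $f_j>0$. We exclude the thresholds at which some $f_j=0$ or a repulsive zero is not simple.

If $f_j<0$, Eq. (3.3) gives $\phi_x>0$ near $\theta_j$ for small $x$. If $f_j>0$, choose a small fixed interval about $\theta_j$. For small $x$, $J$ has exactly one zero in it, and $\phi_\theta$ is negative to the left of that zero and positive to the right. Thus $\phi_\theta$ vanishes in this interval only where $J=0$, and there $\phi_x=-f_j+o(1)<0$. Rule 1 gives

$$n=\text{the number of repulsive zeros of }J\text{ on the horizon}. \tag{3.5}$$

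Between two non-extremal horizons, $W$ is therefore $-1$ plus the total number of repulsive zeros on both.

### B. Massive charged particles

Now Eq. (3.2) holds for all $\theta$, and $S\ge\mu$. Hence $\phi_x>0$ near the horizon, and $n=0$. Between two non-extremal horizons we obtain

$$W=-1 \tag{3.6}$$

for every charge and every angular momentum allowed by (A1).

### C. Extremal horizons

For $k=2$ and either value of $\mu$, we have $V=U+x\nu S$. Define

$$\psi(\theta)=(\partial_xU+\nu S)\big|_{x=0}. \tag{3.7}$$

Near the poles $S$ is large, so $\phi_x>0$ by Eq. (3.2). Elsewhere $\phi_x=\psi+O(x)$, and $\phi_\theta=x[\psi'+O(x)]$ near any horizon point with $S>0$. If the zeros of $\psi$ are simple and have $S>0$, Rule 2 gives

$$n=\text{the number of maximal intervals on which }\psi<0. \tag{3.8}$$

These are the bands of latitude in which a particle just outside the horizon can have energy below $V_H$.

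In summary, $W=-1$ between two horizons is universal for massive particles and non-extremal horizons. In the other cases it is corrected by Eqs. (3.5) and (3.8). The first correction vanishes in Ref. [8] because $J=L$ there.

## IV. OUTSIDE THE OUTERMOST HORIZON

The index $n_{\rm in}$ is given by Sec. III, so it remains to compute $n_{\rm out}$.

### A. Asymptotically flat black holes

Set $x=1/r$ and assume

$$\begin{gathered}N=1-\frac Mr+O(r^{-2}),\qquad R=r+O(1),\qquad \omega=O(r^{-3}),\\ A_t=-\frac Qr+O(r^{-2}),\qquad A_\varphi=-P\cos\theta+O(r^{-1}).\end{gathered} \tag{4.1}$$

The remainders are uniform in $\theta$ and keep their order under $r\partial_r$ and $\partial_\theta$.

#### 1. Massless charged particles

Here $U=qQx+O(x^2)$ and $NJ/\rho=x[L+qP\cos\theta+O(x)]/\sin\theta$. Thus $\phi_x>0$ near the poles, and the function in Rule 2 is

$$\psi=qQ+\frac{|L+qP\cos\theta|}{\sin\theta}. \tag{4.2}$$

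The derivative of $(L+qP\cos\theta)/\sin\theta$ is $-(qP+L\cos\theta)/\sin^2\theta$. So $\psi$ has a single minimum and a nonzero derivative elsewhere. The minimum lies at $\cos\theta=-qP/L$ if $|L|>|qP|$, and at the corner $\cos\theta=-L/(qP)$ otherwise. Its value is $qQ+L_*$, where $L_*=\sqrt{\max(L^2-q^2P^2,0)}$. Rule 2 gives

$$n_{\rm out}=\begin{cases}0,&qQ+L_*>0,\\1,&qQ+L_*<0.\end{cases} \tag{4.3}$$

#### 2. Massive charged particles

Near the poles, Eq. (2.5) gives

$$\phi_\theta=NS\left[O(r^{-2})+\eta\,\big(-\cot\theta+O(1)\big)\right].$$

By (A1), $\eta\ge c\,r^{-2}$ there for some $c>0$. Thus $\phi_\theta\neq0$ in polar neighborhoods whose size is independent of large $r$. Outside them, $\phi_x=qQ-\mu M+O(x)$. Rule 1 gives

$$n_{\rm out}=\begin{cases}0,&qQ>\mu M,\\1,&qQ<\mu M.\end{cases} \tag{4.4}$$

For a non-extremal horizon, $W=-1$ in the first case and $W=0$ in the second.

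For an extremal horizon with $n_{\rm in}\ge1$ and $qQ<\mu M$, we have $W=n_{\rm in}\ge1$. In this case $V$ takes values below $V_H$ and values below $\mu$. Its lower limits at the horizon and at infinity are $V_H$ and $\mu$, and it diverges on the axis. It therefore attains a global minimum, which is a stable TCO if it is isolated.

#### 3. KN black hole

We include a cosmological constant $\Lambda$ for later use. The solution is

$$\begin{aligned}ds^2={}&-\frac\Delta\Sigma\Big(dt-\frac{a\sin^2\theta}{\Xi}d\varphi\Big)^2+\frac{\Sigma}{\Delta}dr^2+\frac{\Sigma}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\Sigma}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\varphi\Big)^2,\\ A={}&-\frac{Qr}{\Sigma}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\varphi\Big),\end{aligned} \tag{4.5}$$

where $a\ge0$ and

$$\begin{gathered}\Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=(r^2+a^2)(1-\Lambda r^2/3)-2Mr+Q^2,\\ \Delta_\theta=1+\tfrac13\Lambda a^2\cos^2\theta,\qquad \Xi=1+\tfrac13\Lambda a^2.\end{gathered}$$

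Assumption (A1) is $L\neq0$. For constant $\varpi$,

$$\partial_r(A_t+\varpi A_\varphi)=\frac{Q(r^2-a^2\cos^2\theta)}{\Sigma^2}\Big(1-\frac{a\varpi\sin^2\theta}{\Xi}\Big). \tag{4.6}$$

If the last factor vanishes, Eq. (4.5) shows that $\partial_t+\varpi\partial_\varphi$ is spacelike. Since $J$ can vanish only when $qQ\neq0$, (A2) holds for $r>a$.

On a horizon, $\omega_H=a\Xi/(r_h^2+a^2)$, and the last factor in Eq. (4.6) is positive. At an event horizon $r_+>a$, the zeros of

$$J=L-\frac{qQar\sin^2\theta}{\Xi\Sigma}$$

are therefore repulsive exactly when $qQ>0$. The function $\sin^2\theta/\Sigma$ increases strictly from each pole to the value $1/r^2$ on the equator. For massless particles and a non-extremal horizon, Eq. (3.5) thus gives

$$n_{\rm in}=\begin{cases}2,&0<L<aqQ/(\Xi r_+),\\0,&L<0\ \text{ or }\ L>aqQ/(\Xi r_+).\end{cases} \tag{4.7}$$

Now take $\Lambda=0$ and $a^2+Q^2<M^2$, so that $r_+>M>a$. Equations (4.3), (4.4) and (4.7) determine $W$. We turn this into an exact count using Carter's separation [13] and root counting for the radial quartic, a standard tool in this spacetime [14, 15].

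Put $X=L-aE$ and $p^2=E^2-\mu^2$, which may be negative. For any constant $K$,

$$\begin{aligned}\Sigma\mathcal V&=T(\theta)-K-\mathcal R(r)/\Delta,\\ \mathcal R&=(Er^2-qQr-aX)^2-\Delta(\mu^2r^2+K),\\ T&=\mu^2a^2\cos^2\theta+(aE\sin\theta-L/\sin\theta)^2\\ &=\mu^2a^2-2aEL+a^2p^2\sin^2\theta+L^2/\sin^2\theta.\end{aligned} \tag{4.8}$$

At an orbit $(r_0,\theta_0)$, choose $K=T(\theta_0)\ge0$. Then $\mathcal R=\mathcal R'=T'=0$ there. Nonzero momentum requires $\mu^2+K>0$. Hence $\Delta(\mu^2r^2+K)$ has a simple zero at $r_+$ and is not a square, so $\mathcal R\not\equiv0$.

Near the orbit, $\Sigma\mathcal V$ is thus the sum of a nonconstant analytic function of $r$ and one of $\theta$. This implies $|\Sigma\mathcal V|=O(|\delta\xi|)\,|d(\Sigma\mathcal V)|$. Since $V-E$ is a positive multiple of $\Sigma\mathcal V$, their gradients have an isolated zero with the same winding number,

$$w=w_rw_\theta. \tag{4.9}$$

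Each factor is $+1$, $-1$ or $0$ according as $V$ has a minimum, a maximum or an inflection along that coordinate.

Solving $T'=0$ gives two possibilities.

- On the equator, $K=X^2$. Here $w_\theta=+1$ if $L^2\ge a^2p^2$, and $w_\theta=-1$ otherwise.
- Off the equator, $p>0$ and $\sin^2\theta_0=|L|/(ap)<1$. Here $K=X^2-(ap-|L|)^2$ and $T''>0$.

**Step 1. Every orbit with $p^2>0$ has $\partial_r^2V<0$.**

In both cases above,

$$\mathcal R(0)=a^2X^2-(a^2+Q^2)K\le a^2(X^2-K)\le a^4p^2. \tag{4.10}$$

Write $\mathcal R=(r-r_0)^2G(r)$, where $G$ is a quadratic with leading coefficient $p^2$. Since $\mathcal R(r_+)$ is a square, $G(r_+)\ge0$. If $\partial_r^2V\ge0$, then $G(r_0)\le0$, so both roots of $G$ are real and at least $r_+$. This gives $\mathcal R(0)>p^2r_+^4$, contradicting Eq. (4.10).

In particular, *every off-equatorial orbit is a non-degenerate saddle and is unstable.*

**Step 2. An equatorial orbit with $\partial_r^2V\ge0$ requires $\mu>0$, $qQ<\mu M$, and either $X>0$ or $X<-2a\mu$.**

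Let $x=1/r\in(0,1/r_+)$ and $s(x)=\sqrt{1-2Mx+(a^2+Q^2)x^2}$. Then $0<s<1-Mx$ and $s''=(a^2+Q^2-M^2)/s^3<0$. On the equator, the future-directed root of Eq. (4.8) is determined by

$$V=\mathcal E(X,x)\equiv qQx+aXx^2+s\sqrt{\mu^2+X^2x^2},\qquad L=X+a\,\mathcal E(X,x). \tag{4.11}$$

Subscripts on $\mathcal E$ denote partial derivatives. We have

$$1+a\mathcal E_X\ge1-ax+a^2x^2>0, \tag{4.12}$$

so the second equation in (4.11) fixes $X(x)$, and $dV/dx=\mathcal E_x/(1+a\mathcal E_X)$. Orbits are the points with $\mathcal E_x=0$. At such a point, $\partial_r^2V$ has the sign of $\mathcal E_{xx}$.

Fix $X$ with $\mu^2+X^2>0$, and suppose that $\mathcal E_{xx}(X,x_0)=0$. Let $\tau(x)$ be the tangent line to $\mathcal E$ at $x_0$. The polynomial

$$\begin{aligned}\Pi&=(\tau-qQx-aXx^2)^2-s^2(\mu^2+X^2x^2)\\&=(\tau-\mathcal E)\left(\tau-\mathcal E+2s\sqrt{\mu^2+X^2x^2}\right)\end{aligned}$$

has a triple zero at $x_0$ and quartic coefficient $-Q^2X^2$. Thus $\Pi=(x-x_0)^3(c-Q^2X^2x)$ for some constant $c$. We have $\Pi(1/r_+)\ge0$, and $\Pi\not\equiv0$ because $s^2$ has a simple zero at $1/r_+$. It follows that $c-Q^2X^2x_0>0$, so $\mathcal E_{xxx}(X,x_0)<0$.

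Every zero of $\mathcal E_{xx}$ is therefore a crossing from positive to negative. Hence

$$\mathcal E_{xx}(X,x_0)\ge0\quad\Longrightarrow\quad\mathcal E_{xx}(X,x)>0\ \text{ for }0<x<x_0. \tag{4.13}$$

An orbit with $\partial_r^2V\ge0$ consequently needs $\mathcal E_x(X,0)<0$ and $\mathcal E_{xx}(X,0)\ge0$. For $\mu=0$ this is impossible, since $\mathcal E_{xx}(X,0)=2(aX-M|X|)<0$. For $\mu>0$,

$$\mathcal E_x(X,0)=qQ-\mu M,\qquad \mathcal E_{xx}(X,0)=\frac{X(X+2a\mu)}{\mu}-\mu(M^2-a^2-Q^2),$$

and the claim follows.

**Step 3. For given $L$ and $q$, at most one equatorial orbit has $\partial_r^2V\ge0$.**

Suppose that $(X_1,x_1)$ and $(X_2,x_2)$ are two such orbits. By Eq. (4.13), $x_i$ is the first zero of $\mathcal E_x(X_i,\cdot)$, so $X_1\neq X_2$. Step 1 gives $|E_i|\le\mu$, and hence $|X_1-X_2|\le2a\mu$. By Step 2, $X_1$ and $X_2$ then have the same sign. Assume $|X_1|<|X_2|$.

With $y=Xx$,

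$$\mathcal E_x=qQ+2ay+s'\sqrt{\mu^2+y^2}+\frac sx\,\frac{y^2}{\sqrt{\mu^2+y^2}}. \tag{4.14}$$

At fixed $y$ this decreases strictly with $x$, because $s'$ and $s/x$ do. Thus $\mathcal E_x(X,X_1x_1/X)>0$ whenever $X/X_1>1$. For such $X$, the function $\mathcal E_x(X,\cdot)$ has a first zero $\hat x(X)<x_1$, and $\mathcal E_{xx}>0$ there by Eq. (4.13).

The function $\hat x$ is smooth by the implicit function theorem, and $\hat x(X_2)=x_2$. As $X\to X_1$, any limit of $\hat x$ is a zero of $\mathcal E_x(X_1,\cdot)$ not exceeding $x_1$, so it equals $x_1$. Along this curve, $X+a\mathcal E$ has derivative $1+a\mathcal E_X>0$. It cannot equal $L$ at both ends, which is a contradiction.

**Step 4. The equatorial orbits.**

For $\mu=0$, the equatorial potential may have a corner at $X=0$. Both one-sided $x$-derivatives there have the sign of $qQ\ne0$, so the corner is not an extremum.

Suppose first that $qQ>\mu M$ with $\mu>0$, or that $qQ>-|L|$ and $L\neq aqQ/r_+$ with $\mu=0$. Then $V$ increases with $r$ near the horizon and decreases at large $r$. By Step 2, all its critical points are non-degenerate radial maxima. There is therefore exactly one.

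Suppose instead that $qQ<\mu M$ with $\mu>0$, or that $qQ<-|L|$ with $\mu=0$. Then $V$ increases at large $r$, so each radial maximum is followed by a minimum. For $\mu=0$, Step 2 shows that there is no equatorial orbit. For $\mu>0$, $V$ also increases near the horizon, and Step 3 leaves three possibilities: no orbit, one inflection, or one maximum followed by one minimum.

**Step 5. If $\mu>0$ and $qQ<\mu M$, every equatorial orbit has $L^2>a^2p^2$.**

A minimum or an inflection has $|E|\le\mu$ by Step 1. A maximum has higher energy than the following minimum, so $E>-\mu$. It remains to exclude $E>\mu$ with $|L|\le ap$.

In that case $X=-aY$ with $|Y-E|\le p$. Hence $Y>0$ and $E\ge(Y^2+\mu^2)/(2Y)$. Put $z=ax$ and $m=\sqrt{\mu^2+Y^2z^2}$. Using $s<1-Mx$ and $z\le Mx$ in Eq. (4.11), we get

$$E<\mu-Yz^2+(1-z)(m-\mu). \tag{4.15}$$

If $Y\le\mu$, then $m-\mu\le Yz^2$, so $E<\mu$. If $Y>\mu$, the inequality $(1-z)m\le m^2/(2Y)+Y(1-z)^2/2$ gives

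$$E<\frac{Y^2+\mu^2}{2Y}-(Y-\mu)z\le E.$$

Both cases are contradictions.

**The count.** By Step 1, the number of off-equatorial orbits is

$$\sum_{\rm equator}w_rw_\theta-W. \tag{4.16}$$

When $W=0$, Steps 4 and 5 show that this number is zero. When $W=\pm1$, there is one equatorial orbit, with $w_r=-1$, so the number is $-w_\theta-W$. For $W=-1$ it equals $0$ or $2$. For $W=+1$ it cannot be negative, which forces $w_\theta=-1$ and leaves no off-equatorial orbit. This proves Table I.

**Table I.** All circular orbits outside a non-extremal KN black hole, for fixed $q$ and $L\ne0$.

| Particle | Range | $W$ | Orbits |
|---|---|---|---|
| Massless | $qQ<-\lvert L\rvert$ | $0$ | None |
| Massless | $0<L<aqQ/r_+$ | $+1$ | One equatorial maximum |
| Massless | $qQ>-\lvert L\rvert$, with $L<0$ or $L>aqQ/r_+$ | $-1$ | One equatorial saddle, or one equatorial maximum and a mirror pair of saddles |
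| Massive | $qQ>\mu M$ | $-1$ | As in the previous row |
| Massive | $qQ<\mu M$ | $0$ | None, one marginal orbit, or one saddle and one stable orbit; all equatorial |

In the rows with $W=-1$, there are three orbits exactly when the equatorial one has $L^2<a^2(E^2-\mu^2)$. Its energy exceeds $V_H=(aL+qQr_+)/(r_+^2+a^2)$. For $a>0$, three orbits therefore occur at fixed $L$ once $qQ$ is large enough, with $L<0$ in the massless case. A massive example of this configuration was plotted in Ref. [10].

In the row with $W=+1$, the only orbit is unstable in both directions. So the identification of positive winding number with stability, which is valid in the setting of Ref. [8], fails for rotating black holes.

For the extremal solution, $\Delta=(r-M)^2$. Expanding Eq. (4.8) at $r=M$ gives the function (3.7):

$$(M^2+a^2)\psi=\sqrt{\mu^2M^2+T(\theta)}\,\Big|_{E=V_H}-2MV_H+qQ. \tag{4.17}$$

For neutral photons with $L>0$, it has a negative interval exactly when $a>M/2$. This reproduces the transition found in Ref. [5]. For massive particles in extremal Kerr, it gives $W=+1$ when $L>2\mu M/\sqrt3$, the known angular momentum of the innermost stable orbit [16].

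### B. Asymptotically AdS black holes

Set $x=1/r$. We assume that $xN$, $xR$, $\omega$, $A_t$ and $A_\varphi$ are smooth up to $x=0$, with $xN$ and $xR$ positive there. This allows rotating or deformed boundary metrics and boundary gauge fields.

#### 1. Massless charged particles

Assume that $J\neq0$ at $x=0$. By Eq. (2.5), $\phi_\theta\neq0$ in fixed neighborhoods of the poles. Elsewhere $V$ is smooth up to the boundary, and we write

$$V=V_0(\theta)+x^mV_m(\theta)+O(x^{m+1}),\qquad m\ge1.$$

Suppose that the critical points $\theta_j$ of $V_0$ are non-degenerate and that $V_m(\theta_j)\neq0$. For small $x$, $\phi_\theta$ has one simple zero near each $\theta_j$ and no others. At that zero, $\phi_x$ has the sign of $V_m(\theta_j)$. Counting crossings of the negative $\phi_x$ axis gives

$$n_{\rm out}=\sum_{j:\ V_m(\theta_j)<0}\operatorname{sgn}V_0''(\theta_j). \tag{4.18}$$

For standard boundary conditions, the boundary is conformal to the Einstein static universe of radius $l$. There $A_t$ is constant and $A_\varphi=0$, while $\omega$ and $N/R$ have no terms linear in $x$. Then $V_0=\text{const}+|L|/(l\sin\vartheta)$, where $\vartheta$ is the polar angle of the round sphere. Its only critical point is a minimum on the equator, at which

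$$V_1=qQ_\pm,\qquad Q_\pm=-\partial_xA_t-(\omega\pm N/\rho)\,\partial_xA_\varphi,\qquad \pm=\operatorname{sgn}L. \tag{4.19}$$

Thus $n_{\rm out}=0$ for $qQ_\pm>0$, and $n_{\rm out}=1$ for $qQ_\pm<0$. The total charge in the static criterion is replaced by a local quantity, the component of the boundary current along the null equatorial circle.

#### 2. Massive charged particles

Equation (2.5) gives, uniformly in $\theta$,

$$\phi_x=NS\left[-\frac{1-\eta}{x}+O(1)\right],\qquad\phi_\theta=NS\left[-\eta\cot\theta+O(1)\right]. \tag{4.20}$$

If $\eta\ge\frac12$, then $\mu\rho\le|J|$. This implies $\sin\theta=O(x)$, so $\phi_\theta\neq0$ for small $x$. If $\eta<\frac12$, then $\phi_x<0$. Rule 1 gives

$$n_{\rm out}=1. \tag{4.21}$$

For a non-extremal horizon, $W=0$ regardless of the charge and the boundary fields.

#### 3. KN-AdS black hole

Take Eq. (4.5) with $\Lambda=-3/l^2$, $a<l$ and a non-extremal horizon $r_+>a$. Its boundary is conformal to the Einstein static universe [17], and the other standard conditions follow by expanding Eq. (4.5).

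On the boundary equator, the null angular velocities satisfy $1-a\varpi/\Xi=1/(1\pm a/l)$. Hence $Q_\pm=Q/(1\pm a/l)$. Massless particles with $qQ<0$ therefore have $W=0$. For $qQ>0$, Eq. (4.7) gives $W=+1$ when $0<L<aqQ/(\Xi r_+)$, and $W=-1$ outside the closure of this interval. Massive particles always have $W=0$.

### C. Asymptotically dS black holes

The outer boundary is now a cosmological horizon $r_c$, so Sec. III gives both indices. If both horizons are non-extremal, massive particles have $W=-1$, and a TCO exists for every $(L,q)$ satisfying (A1). For massless particles, the repulsive zeros on both horizons must be counted.

#### 1. KN-dS black hole

Take $\Lambda>0$, with non-extremal horizons $r_+<r_c$. At $r_+$, the quantity

$$\Delta-r\Delta'=a^2+Q^2-r^2+\Lambda r^4+\tfrac13\Lambda a^2r^2$$

is negative. Hence $r_+>a$, and Eq. (4.7) applies. At $r_c$ the coordinate $x$ decreases with $r$, so by Eq. (4.6) the zeros of $J$ are repulsive exactly when $qQ<0$. For massless particles,

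$$W=+1\quad\text{if}\quad 0<L<\frac{aqQ}{\Xi r_+}\quad\text{or}\quad\frac{aqQ}{\Xi r_c}<L<0, \tag{4.22}$$

and $W=-1$ outside the closures of these intervals. One of the two intervals is nonempty whenever $aqQ\ne0$. So for any nonzero spin and charges, the static value $W=-1$ fails for an open range of $L$.

## V. CONCLUSIONS AND DISCUSSIONS

We have determined the topological number of charged circular orbits in stationary, axisymmetric black hole spacetimes. It equals $n_{\rm in}+n_{\rm out}-1$, with the indices in Table II. This establishes the conjecture of Ref. [8] under the stated assumptions. For a static, spherical, non-extremal black hole with $A_\varphi=0$, the table reduces to the classification given there.

**Table II.** Boundary indices for $V=V_+$.

| Boundary | Massless particles | Massive particles |
|---|---|---|
| Non-extremal horizon | Number of repulsive zeros of $J$ | $0$ |
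| Extremal horizon | Number of negative intervals of (3.7) | Number of negative intervals of (3.7) |
| Flat infinity | $0$ if $qQ>-L_*$; $1$ if $qQ<-L_*$ | $0$ if $qQ>\mu M$; $1$ if $qQ<\mu M$ |
| AdS infinity | Eq. (4.18) | $1$ |

- **Massive particles.** With non-extremal horizons, $W$ is unchanged by rotation, magnetic fields and the loss of equatorial symmetry. An extremal horizon can make $W$ positive.
- **Massless particles.** The static classification does not carry over. The value $W=+1$ occurs for non-extremal KN, KN-AdS and KN-dS black holes.
- **KN black holes.** The topological number determines the off-equatorial orbits from the equatorial ones. In the ranges of Table I there are at most three orbits, and at most one is stable.

The analysis concerns test particles and horizons of spherical topology. It excludes the thresholds specified above, which require higher-order boundary data. It also excludes massless particles that violate (A2) or have $J=0$ on the AdS boundary. Magnetic fields that do not decay at flat infinity are not covered by Eq. (4.1). Treating them would require only a new computation of $n_{\rm out}$, since Eq. (2.10) and the horizon indices are unchanged.

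## APPENDIX A: THE CASE OF $V=V_-$

Under $(L,q)\to(-L,-q)$, both $J$ and $U$ change sign, while $S$ does not. Hence $V_-(L,q)=-V_+(-L,-q)$. Reversing a planar vector field preserves its winding numbers, so

$$W_-(L,q)=W_+(-L,-q). \tag{A.1}$$

The topological numbers for $V_-$ follow from Tables I and II by this substitution. This branch describes past-directed motion.

## REFERENCES

[1] P. V. P. Cunha, E. Berti and C. A. R. Herdeiro, Phys. Rev. Lett. **119**, 251102 (2017).

[2] P. V. P. Cunha and C. A. R. Herdeiro, Phys. Rev. Lett. **124**, 181101 (2020).

[3] S.-W. Wei, Phys. Rev. D **102**, 064039 (2020).

[4] P. V. P. Cunha, C. A. R. Herdeiro and J. P. A. Novo, arXiv:2401.05495.

[5] S.-P. Wu and S.-W. Wei, arXiv:2307.14003.

[6] S.-W. Wei and Y.-X. Liu, arXiv:2207.08397.

[7] X. Ye and S.-W. Wei, arXiv:2406.13270.

[8] Y. Song, J. Li, Y. Cen, K. Diao, X. Zhao and S. Shi, Eur. Phys. J. C (2025), doi:10.1140/epjc/s10052-025-15052-6, arXiv:2504.05061.

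[9] Y. Song, J. Fu and Y. Cen, arXiv:2511.01447.

[10] J. Kovář, Z. Stuchlík and V. Karas, arXiv:0803.3155.

[11] W. Thomson and P. G. Tait, *Treatise on Natural Philosophy* (Cambridge University Press, 1879).

[12] M. Morse, Am. J. Math. **51**, 165 (1929).

[13] B. Carter, Phys. Rev. **174**, 1559 (1968).

[14] D. C. Wilkins, Phys. Rev. D **5**, 814 (1972).

[15] E. Hackmann and H. Xu, Phys. Rev. D **87**, 124030 (2013).

[16] J. M. Bardeen, W. H. Press and S. A. Teukolsky, Astrophys. J. **178**, 347 (1972).

[17] S. W. Hawking, C. J. Hunter and M. M. Taylor-Robinson, Phys. Rev. D **59**, 064005 (1999).
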